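\documentclass[11pt,a4paper]{article}

\usepackage{a4wide,amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\begin{document}

\title{Binary Labelings, Closed Walks\\ and Book Embeddings of Quadrangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In analogy with Schnyder's drawings of triangulations, Felsner, Huemer, Kappes
and Orden used binary angle labelings to split a plane quadrangulation into two
trees, and they showed that counting faces embeds it on a 2-book with an
alternating tree on each page. We give a short proof of this theorem. It rests
on one elementary fact: a closed walk in a tree uses every edge an even number
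of times. From this we obtain the two trees and a linear order in which every
subtree is an interval. The face counts, the alternation and the absence of
crossings are then read off from these intervals.
\end{abstract}

\section{Introduction}

A Schnyder labeling of a triangulation provides three trees, and the coordinates
of a vertex in Schnyder's drawing~\cite{Schnyder} count the faces between its
paths in these trees. Felsner, Huemer, Kappes and Orden~\cite{FHKO} developed a
counterpart for quadrangulations. Their \emph{strong labelings} use two labels
and provide two trees. If the vertices are placed on a line according to a face
count, with one tree on each side, the result is a \emph{2-book embedding},
i.e., no two edges cross. Moreover, both trees are \emph{alternating}, i.e., in
each tree the neighbors of any given vertex lie all to its left or all to its
right. This is the central result of~\cite{FHKO} (Theorem~3.14 of the arXiv
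version), and we prove it here for every strong labeling, without using any of
the lemmas of that paper. Book embeddings with a tree on each page go back to
de~Fraysseix, Ossona~de~Mendez and Pach~\cite{FMP}, and the pairs of trees are
the separating decompositions of~\cite{FM}.

The original proof passes through acyclicity, chord-freeness of paths and
nesting of regions, and then excludes crossings by a case analysis. The simplest
proof we know of is due to Felsner, Fusy, Noy and Orden~\cite[Section~2]{FFNO}.
Starting from an orientation, they obtain the trees by applying Euler's formula
to the interiors of two kinds of hypothetical cycles. They then draw a curve
between the trees, the \emph{equatorial line}, rule out closed components by a
Jordan curve argument, and stretch the curve into the spine of the book.
Alternation is read from the local rules, and the agreement with the face count
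is not part of that proof.

In Section~\ref{sec:strong} we recall strong labelings and derive the one local
lemma that we need. For completeness we also prove that strong labelings exist.
That proof combines known arguments from~\cite{FM} and~\cite{BF}.

Section~\ref{sec:walks} contains the new argument. We follow the equatorial line
before anything is known about trees, and observe that it traces a closed walk
in each of the two color classes of edges. This has two consequences:
\begin{itemize}
\item
By parity, the line visits either both or none of the two faces at an edge. So
it visits everything, and both color classes are trees; see
Lemma~\ref{lem:trees}. The two global steps of~\cite{FFNO} thus become one,
which needs no Euler count, no minimal cycle and no Jordan curve. It does not
even need the walking and turning rules of~\cite{FHKO}.
\item
The subtree below an edge consists of the vertices visited between the two faces
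at this edge; see Lemma~\ref{lem:interval}.
\end{itemize}
The order of the vertices is that of~\cite{FFNO}, where it is also described by
first and last visits in a tour around a tree. Bernardi and Fusy~\cite{BF}
relate face counts to ranks along equatorial lines, and a path following the
contours of two given trees is familiar from the mating of trees~\cite{KMSW}.
Our contribution is to use the walks to \emph{prove} that there are trees and
that the line is connected.

In Section~\ref{sec:book} we deduce the embedding theorem,
Theorem~\ref{thm:main}, from the description of the subtrees. No curve has to be
straightened. The sections of~\cite{FHKO} on other classes of graphs are not
considered here.

\section{Strong labelings}\label{sec:strong}

Throughout, $Q$ is a \emph{quadrangulation} with $n$ vertices: a simple plane
graph all of whose faces are bounded by 4-cycles. It is connected and bipartite,
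and it has $2n-4$ edges. Let $s_0,w_0,s_1,w_1$ be the outer vertices in
clockwise order. The vertices in the bipartition class of $s_0$ and $s_1$ are
\emph{black}, the others are \emph{white}. All vertices except $s_0$ and $s_1$
are called \emph{ordinary}.

\begin{definition}[\cite{FHKO}]
A \emph{strong labeling} of $Q$ gives each angle a label $0$ or $1$, subject to
four rules.
\begin{itemize}
\item[(G0)] \textbf{Special vertices:} Only the label $i$ occurs at $s_i$.
\item[(G1)] \textbf{Vertex rule:} Around an ordinary vertex the label changes
exactly twice.
\item[(G2)] \textbf{Edge rule:} An edge has two equal labels at one end and two
different labels at the other.
\item[(G3)] \textbf{Face rule:} Every face reads $0011$ cyclically. In the outer
face, $s_i$ and $w_i$ have the label $i$.
\end{itemize}
\end{definition}

The end of an edge with two equal labels is its \emph{head}, the other end is
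its \emph{tail}, and the label at the head is its \emph{color}. We write $T_i$
for the set of edges of color $i$, directed from tail to head. By (G0), all
edges at $s_i$ are incoming and belong to $T_i$. Figure~\ref{fig:cube} shows an
example.

An edge has two \emph{sides}, one in each incident face, and a side carries the
labels of this face at the two ends of the edge. We call a side \emph{pure} if
these labels agree and \emph{mixed} otherwise.

\begin{lemma}[Local rules]\label{lem:local}
A strong labeling has the following properties.
\begin{itemize}
\item[(a)] An edge of color $i$ has one mixed side and one pure side, the latter
labeled $ii$.
\item[(b)] A face has two opposite mixed sides, one side $00$ and one side $11$.
\item[(c)] An ordinary vertex has exactly one outgoing edge of each color.
\end{itemize}
\end{lemma}

\begin{proof}
Parts (a) and (b) restate (G2) and (G3). They imply that pure and mixed sides
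alternate around a vertex $v$, since consecutive sides belong to a common edge
or to a common angle. If $v$ is ordinary, it has two outgoing edges by (G1), and
they bound its interval of $0$-angles. Each angle has two sides, so one of these
edges faces the interval with its pure side and the other with its mixed side.
The first has the label $0$ at its head, and the second has the label $1$.
\end{proof}

In view of (a) we speak of the \emph{pure face} and the \emph{mixed face} of an
edge.

The next theorem is from~\cite{FHKO}; the later proofs do not depend on it. We
find an orientation by matching, as in~\cite{FM}, and turn it into labels with
the corner graph of~\cite{BF}. We use Hall's theorem: finitely many finite sets
have distinct representatives if, for all $k$, any $k$ of them contain at least
$k$ elements in their union.

\begin{theorem}\label{thm:exist}
Strong labelings exist for all quadrangulations.
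\end{theorem}

\begin{proof}
Let $X$ be a set of ordinary vertices and $k=n-|X|$. The graph $Q-X$ has at most
$2k-4$ edges. For $k\ge3$ this is the usual bound for bipartite planar graphs,
and for $k=2$ it holds because $s_0$ and $s_1$ are not adjacent. So at least
$2|X|$ edges meet $X$. Hall's theorem, applied to two copies of each ordinary
vertex, assigns two incident edges to each of them, with no edge assigned twice.
This uses all $2n-4$ edges. Direct each edge away from the vertex it is assigned
to.

The \emph{corner graph} has the angles of $Q$ as nodes. For each edge $e$ it has
four arcs, which join the four angles at $e$ cyclically: two cross $e$ near its
ends and two run along its sides. Mark the arc near the tail, and the arc on the
right of $e$ as seen when going from black to white. The corner graph is plane,
and its faces correspond to the vertices, edges and faces of $Q$. Those of $s_0$
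and $s_1$ have no marked arc, and all others have two. A cycle is the sum
modulo~2 of the faces it encloses, so it has an even number of marked arcs.
Hence there is a labeling that changes exactly along the marked arcs and is $0$
at $s_0$. It satisfies (G1) and (G2), and each face reads $0011$ because its
marked sides are opposite. The marked outer sides are $s_1w_0$ and $s_0w_1$,
which gives the rest of (G3) and (G0).
\end{proof}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.8,>=stealth,
 wh/.style={circle,draw,fill=white,inner sep=0pt,minimum size=4.8mm,font=\scriptsize},
 bl/.style={circle,draw,fill=black,text=white,inner sep=0pt,minimum size=4.8mm,font=\scriptsize},
 tz/.style={->,thick,dashed},
 tu/.style={->,thick}]
\node[bl] (s0) at (0,-3.4) {$s_0$};
\node[wh] (v0) at (-3.4,0) {$v_0$};
\node[bl] (s1) at (0,3.4) {$s_1$};
\node[wh] (v5) at (3.4,0) {$v_5$};
\node[wh] (v1) at (0,-1.5) {$v_1$};
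\node[bl] (v3) at (-1.5,0) {$v_3$};
\node[wh] (v4) at (0,1.5) {$v_4$};
\node[bl] (v2) at (1.5,0) {$v_2$};
\foreach \p/\q in {v0/s0,v1/s0,v5/s0,v2/v5,v4/v2,v3/v4} \draw[tz] (\p)--(\q);
\foreach \p/\q in {v0/s1,v5/s1,v4/s1,v3/v0,v1/v3,v2/v1} \draw[tu] (\p)--(\q);
\foreach \x/\y in {-0.27/-2.6,0.27/-2.6,0/-4,-4/0,2.6/0.27,2.6/-0.27,-0.5/-1.75,-0.5/1.75,-1.75/0.5,1.75/0.5,0/0.85,0.85/0}
 \node[font=\scriptsize] at (\x,\y) {$0$};
\foreach \x/\y in {-0.27/2.6,0.27/2.6,0/4,4/0,-2.6/0.27,-2.6/-0.27,0.5/-1.75,0.5/1.75,-1.75/-0.5,1.75/-0.5,0/-0.85,-0.85/0}
 \node[font=\scriptsize] at (\x,\y) {$1$};
\foreach \x/\y/\k in {-2.7/1.9/0,-1.25/-1.25/1,1.25/-1.25/2,0/0/3,-1.25/1.25/4,1.25/1.25/5,2.7/1.9/6}
 \node[font=\small] at (\x,\y) {$F_{\k}$};
\begin{scope}[xshift=5.4cm]
\draw[dotted] (-0.5,0)--(8.9,0);
\node[bl] (S0) at (0,0) {$s_0$};
\node[wh] (V0) at (1.2,0) {$v_0$};
\node[wh] (V1) at (2.4,0) {$v_1$};
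\node[bl] (V2) at (3.6,0) {$v_2$};
\node[bl] (V3) at (4.8,0) {$v_3$};
\node[wh] (V4) at (6,0) {$v_4$};
\node[wh] (V5) at (7.2,0) {$v_5$};
\node[bl] (S1) at (8.4,0) {$s_1$};
\draw[tz] (V0) to[bend right=35] (S0);
\draw[tz] (V1) to[bend right=60] (S0);
\draw[tz] (V5) to[bend right=85] (S0);
\draw[tz] (V2) to[bend left=70] (V5);
\draw[tz] (V4) to[bend right=55] (V2);
\draw[tz] (V3) to[bend left=30] (V4);
\draw[tu] (V0) to[bend right=85] (S1);
\draw[tu] (V4) to[bend right=60] (S1);
\draw[tu] (V5) to[bend right=35] (S1);
\draw[tu] (V3) to[bend left=70] (V0);
\draw[tu] (V1) to[bend right=55] (V3);
\draw[tu] (V2) to[bend left=30] (V1);
\end{scope}
\end{tikzpicture}
\caption{A strong labeling of the cube and its book embedding, with $T_0$ dashed
and $T_1$ solid. Here $w_0=v_0$ and $w_1=v_5$. The walk $W_0$ of
Section~\ref{sec:walks} is
$s_0,v_0,s_0,v_1,s_0,v_5,v_2,v_4,v_3,v_4,v_2,v_5,s_0$.}
\label{fig:cube}
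\end{figure}

\section{Schnyder-like properties via closed walks}\label{sec:walks}

From now on an arbitrary strong labeling of $Q$ is fixed.

\subsection{Two walks along the equatorial line}

Let $H$ be the auxiliary graph whose nodes are the faces and the ordinary
vertices of $Q$, and in which every edge of $Q$ serves as a \emph{link} between
its tail and its mixed face. This is an abstract version of the equatorial line
of~\cite{FFNO}. By Lemma~\ref{lem:local} every node has two links, so $H$ is a
disjoint union of cycles. The links at the outer face are $w_0s_1$ and $w_1s_0$,
with tails $w_0$ and $w_1$. We can therefore write the cycle through the outer
face as a list
\begin{equation}\label{eq:list}
F_0,\ v_0,\ F_1,\ v_1,\ \dots,\ F_m,\ v_m,\ F_{m+1},
\qquad v_0=w_0,\quad v_m=w_1,
\end{equation}
where both $F_0$ and $F_{m+1}$ stand for the outer face. When positions in the
list matter, we think of the outer face as cut by two rays from $s_0$ and $s_1$
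to infinity, with $F_0$ the half at $w_0$ and $F_{m+1}$ the half at $w_1$.
Interchanging the roles of $0$ and $1$ preserves the rules (G0)--(G3) and
reverses the list.

The \emph{$i$-end} of an edge is the end labeled $i$ on its mixed side. Thus an
edge of color $i$ has its head as $i$-end and its tail as $(1-i)$-end. To each
node $z$ of $H$ we attach an edge $t_i(z)$ of $T_i$. For a vertex this is its
outgoing edge of color $i$, and for a face it is the edge along its side $ii$.

\begin{observation}\label{obs:step}
The $i$-ends of the two links at a node $z$ are the two ends of $t_i(z)$. If $z$
is a face, they are its two vertices labeled $i$. If $z$ is a vertex, they are
the head of its outgoing edge of color $i$ and the tail $z$ of the other one.
\end{observation}

Hence, as we go around the cycle~\eqref{eq:list}, the $i$-ends of the links form
a closed walk $W_i$ in the undirected graph $T_i$. Each node $z$ of the cycle
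contributes one \emph{step}, along $t_i(z)$. We start $W_0$ at the $0$-end $s_0$
of the link $w_1s_0$, so that its steps are those of $F_0,v_0,\dots,F_m,v_m$.
Symmetrically, $W_1$ starts at $s_1$ and its steps are those of
$F_{m+1},v_m,\dots,F_1,v_0$.

\subsection{The trees and their subtrees}

\begin{lemma}\label{lem:trees}
The list~\eqref{eq:list} contains all faces and all ordinary vertices; in
particular $m=n-3$. Moreover, $T_i$ is a tree on all vertices except $s_{1-i}$,
directed towards $s_i$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:local}(c), the component of $s_i$ in $T_i$ has exactly one
edge for each of its vertices other than $s_i$, namely the outgoing one. So it
is a tree, and following outgoing edges leads to $s_i$. The closed walk $W_i$
lies in this tree and therefore uses each edge of $T_i$ an even number of times.

An edge $e$ of $T_i$ equals $t_i(z)$ for exactly two nodes $z$, its tail and its
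pure face. By parity, both or none of them are listed. The same is true of its
tail and its mixed face, since they are linked in $H$. Thus, for every edge of
$Q$,
\[
\text{its pure face is listed}\iff\text{its tail is listed}\iff
\text{its mixed face is listed}.
\]
As the dual of $Q$ is connected, all faces are listed, and hence so are all
tails. Finally, a listed vertex lies on $W_i$ and so belongs to the component of
$s_i$.
\end{proof}

Let $P_i(v)$ be the path from $v$ to $s_i$ in $T_i$. Let $D_i(x)$ be the set of
\emph{descendants} of $x$ in $T_i$, i.e., of all $v$ with $x\in P_i(v)$,
including $x$ itself.

\begin{lemma}[Interval rule]\label{lem:interval}
Let $e$ be an edge of color $i$ with tail $x$. Then $D_i(x)$ is the set of
vertices listed between the two faces at $e$. A black vertex $x$ comes first in
$D_0(x)$ and last in $D_1(x)$. A white vertex $x$ comes last in $D_0(x)$ and
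first in $D_1(x)$.
\end{lemma}

\begin{proof}
By symmetry let $i=0$. Let $y$ be the head of $e$, and let $F$ and $F'$ be its
pure and its mixed face. The walk $W_0$ starts outside $D_0(x)$ and can enter or
leave this set only along $e$, which it uses in the steps of $x$ and of $F$ and
in no other. So the steps between these two are exactly the steps with both ends
in $D_0(x)$. It follows that the vertices listed strictly between $x$ and $F$
are those of $D_0(x)\setminus\{x\}$.

Since $W_0$ starts at a black vertex with the step of a face, and faces and
vertices take turns, the step of every vertex goes from white to black. Recall
that $e$ is the link between $x$ and $F'$, and that its $0$-end is $y$. If $x$
is black, its step goes from $y$ to $x$. It thus comes just after the link $e$
and enters $D_0(x)$, so the list reads $F',x,\dots,F$. If $x$ is white, its step
goes from $x$ to $y$. It comes just before the link $e$ and leaves $D_0(x)$, so
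the list reads $F,\dots,x,F'$.
\end{proof}

\begin{corollary}\label{cor:disjoint}
For an ordinary vertex $v$, the paths $P_0(v)$ and $P_1(v)$ meet only in $v$.
\end{corollary}

\begin{proof}
A common vertex $x$ is ordinary, and $v\in D_0(x)\cap D_1(x)$. These two
intervals extend from $x$ in opposite directions, so $v=x$.
\end{proof}

\section{Face counting and the alternating embedding}\label{sec:book}

By Corollary~\ref{cor:disjoint}, the two paths of an ordinary vertex $v$ form a
simple path from $s_0$ to $s_1$, which divides the bounded faces into two
regions. Following~\cite{FHKO}, let $R_i(v)$ be the region on the right of
$P_i(v)$ and let $f_i(v)$ be the number of its faces. For the special vertices
put $f_i(s_i)=-1$ and $f_i(s_{1-i})=n-2$.

\begin{proposition}\label{prop:count}
For $0\le k\le n-3$ we have $f_0(v_k)=k$ and $f_1(v_k)=n-3-k$.
\end{proposition}

\begin{proof}
An edge of color $i$ with tail $x$ lies on $P_i(v_k)$ if and only if
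$v_k\in D_i(x)$. By the interval rule, this means that exactly one of its two
faces is among $F_0,\dots,F_k$. So if we start in $F_0$ and move from face to
face across edges, we cross $P_0(v_k)\cup P_1(v_k)$ exactly when we leave or
enter $\{F_0,\dots,F_k\}$. Since $s_0,w_0,s_1,w_1$ are in clockwise order, $F_0$
is on the right of $P_0(v_k)$. Hence $R_0(v_k)$ consists of $F_1,\dots,F_k$, and
$R_1(v_k)$ of $F_{k+1},\dots,F_{n-3}$.
\end{proof}

We use $f_0$ as the coordinate on the spine. The choice of $f_1$, made
in~\cite{FHKO}, gives the mirror image.

\begin{theorem}\label{thm:main}
Given any strong labeling of a quadrangulation, put each vertex $v$ at the point
$f_0(v)$ of a horizontal line, and draw the edges of $T_0$ and of $T_1$ as
semicircles above and below the line, respectively. Then the vertices occupy the
$n$ points $-1,0,\dots,n-2$, and the trees $T_0$ and $T_1$ are alternating and
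free of crossings.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:count} the vertices occupy these points in the order
$s_0,v_0,\dots,v_{n-3},s_1$. By symmetry it suffices to consider $T_0$. Every
set $D_0(y)$ is an interval of this order, with $y$ as its left end if $y$ is
black and as its right end if $y$ is white. For ordinary $y$ this is the
interval rule, and for $y=s_0$ it is clear.

Let $xy$ be an edge of $T_0$ with head $y$. Since $x\in D_0(y)$, the black end
of the edge is to the left of the white end. Hence $T_0$ is alternating.

Now let $z$ be a vertex strictly between $x$ and $y$. Then $z\in D_0(y)$, so
$z\in D_0(x')$ for some child $x'$ of $y$. The interval $D_0(x')$ contains $z$
but not $y$, and it contains $x$ only if $x=x'$, in which case $x$ is one of its
ends. So it lies in the closed segment from $x$ to $y$. All neighbors of $z$ in
$T_0$ belong to $D_0(x')\cup\{y\}$ and thus to this segment. Therefore no edge
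crosses $xy$.
\end{proof}

Together with Theorem~\ref{thm:exist}, this shows that every quadrangulation has
a 2-book embedding with an alternating tree on each page.

\end{document}
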